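\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sAut}{\mathbf{Aut}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}

\title{Automorphism groups of curves via triple covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bragg's theorem that, over any field, every finite \'etale group scheme is the automorphism group scheme of a curve, which may be chosen to cover a given regular curve. The cover is built in two steps from one explicit type of equation, and its degree is bounded in terms of the order of the group.
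\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper gives a short proof of the following theorem of Bragg \cite{Bragg}.

\begin{theorem}\label{thm:groups}
For every field $K$ and every finite group $G$ there are smooth curves $C$ over $K$, of arbitrarily large genus, with $\Aut_K(C)=\Aut_{\overline K}(C_{\overline K})\cong G$.
\end{theorem}

Our curves are always proper and geometrically integral. Theorem \ref{thm:groups} is the constant case of a statement about group schemes, also due to Bragg.

\begin{theorem}\label{thm:schemes}
For every field $K$ and every finite \'etale $K$-group scheme $G$ there are smooth curves $C$ over $K$, of arbitrarily large genus, with $\sAut_K(C)\cong G$.
\end{theorem}

Both results come from the case $X=\PP^1$ of the next one. It is the main theorem of \cite{Bragg}, with the degree of the cover added to the conclusion.

\begin{theorem}\label{thm:main}
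Let $X$ be a regular curve over a field $K$, let $G$ be a finite \'etale $K$-group scheme, and let $\ell$ be an odd prime not less than the order of $G$. For every integer $N$ there are a regular curve $C$ over $K$ of genus at least $N$ and a finite separable morphism $C\to X$ of degree $3\cdot\ell!$ such that
\[
    \sAut_K(C/X)=\sAut_K(C)\cong G.
\]
If $X$ is smooth, then $C$ can be taken smooth.
\end{theorem}

In terms of fields, this solves the weak inverse Galois problem for $K(X)$.

\begin{corollary}\label{cor:fields}
Let $L$ be the function field of a regular curve over $K$, let $G$ be a finite group, and let $\ell\geq |G|$ be an odd prime. There are extensions $F/L$ of degree $3\cdot\ell!$, regular over $K$ and of arbitrarily large genus, with $\Aut(F/L)=\Aut(F/K)\cong G$.
\end{corollary}

\begin{remark}
Bragg notes that his method does not control the degree of $F/L$ in advance. Here the degree depends only on $|G|$. We do not discuss the results of \cite{Bragg} on the strong inverse Galois problem.
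\end{remark}

As in \cite{Bragg}, we first find a cover $D\to X$ on which $G$ acts, and then remove the unwanted automorphisms by a further cover. Both steps use an equation $q(y)=f$, where $q$ is a fixed polynomial of prime degree and $f$ is a rational function supplied by Riemann--Roch. The curve $D$ is a twist of the Galois closure of such a cover of degree $\ell$. The curve $C$ is the triple cover of $D$ given by
\[
    y^3-y^2=f,
\]
with $f$ invariant under $G$. This cover is not Galois, and it is totally ramified exactly over the poles of $f$. When there are many poles, the Castelnuovo--Severi inequality embeds the automorphism group of $C$ in the stabilizer of the set of poles. It then suffices to place the poles so that this stabilizer is $G$.

The proof in \cite{Bragg} uses Bertini theorems over infinite and finite fields, Poonen's curves without automorphisms, a Galois-theoretic study of fiber products and their intermediate covers, and, over finite fields, a separate construction of pencils based on a theorem of Kedlaya. None of these is needed here. We use one construction over all fields, and distinguish finite from infinite fields only in Proposition \ref{prop:covers} and Lemma \ref{lem:moving}.

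We now describe the earlier work and what we take from it. Before \cite{Bragg}, Theorem \ref{thm:groups} had been proved over $\mathbf{C}$ by Greenberg \cite{Greenberg}, over algebraically closed fields by Madden--Valentini \cite{MV}, and over finite fields by Rzedowski-Calder\'on and Villa-Salvador \cite{RV}. Poonen \cite{Poonen} treated the trivial group over any field. The use of Castelnuovo--Severi to descend automorphisms is found in Madden--Valentini; see also Stichtenoth \cite{Sti84}. Divisors with prescribed stabilizer are used by Madan--Rosen \cite{MR} and by Bragg. Extensions of any degree $m\geq3$ without automorphisms are constructed over finite fields in \cite{RV}. The pattern of a symmetric Galois extension followed by a non-Galois extension defined over the fixed field of $G$ comes from work on the weak inverse Galois problem, which goes back to E.~Fried--Koll\'ar \cite{FK} and M.~Fried \cite{Fried}. The version closest to ours is that of Legrand--Paran \cite{LP}, who use a non-Galois cubic to treat Hilbertian fields. Deschamps--Legrand \cite{DL} realize every finite group as $\Aut(F/K(T))$ with $F$ regular over an arbitrary field $K$. These field-theoretic results concern only automorphisms over the base field of the extension. Our contribution is to show that one triple cover with suitably placed poles controls the whole automorphism group scheme, over any field.

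\subsection{Organization of this paper}

The covers $q(y)=f$ are constructed in \S\ref{sec:covers}. In \S\ref{sec:actions} we use them to produce a curve with a $G$-action, and we find the points at which the poles will be placed. The theorems are proved in \S\ref{sec:proofs}.

\subsection{Notations}\label{ssec:notation}

We fix a field $K$, an algebraic closure $k$ of $K$, and the separable closure $K^s\subset k$. A \emph{curve} is a proper geometrically integral scheme of dimension one over a field. For a regular curve $C$ over $K$ we write $\wt C$ for the normalization of $C_k$. The function fields of $C$ and $\wt C$ are $K(C)$ and $k(C)=K(C)\otimes_Kk$. Points of $\wt C$ are $k$-points, and $\Aut(\wt C)$ is its group of $k$-automorphisms. As in \cite{Bragg}, the \emph{genus} $g_C$ is that of $\wt C$. The sheaf $T_C=\sHom(\Omega_{C/K},\OO_C)$ is torsion free of rank one, hence invertible.

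We write $\sAut_K(C)$ for the automorphism group scheme of $C$, and $\sAut_K(C/X)$ for the subgroup scheme preserving a given morphism $C\to X$. Besides Riemann--Roch, Riemann--Hurwitz and Galois descent, we use three standard facts.

\begin{enumerate}
\item[(A)] (Castelnuovo--Severi, \cite[Theorem 3.11.3]{StiBook}.) If a function field of genus $g$ over $k$ is the compositum of two subfields of genera $g_1,g_2$ and indices $d_1,d_2$, then $g\leq d_1g_1+d_2g_2+(d_1-1)(d_2-1)$.
\item[(B)] (Hurwitz, Schmid \cite{Schmid}.) A smooth curve of genus at least $2$ over $k$ has finitely many automorphisms.
\item[(C)] (\cite{MO}.) The group scheme $\sAut_K(C)$ is locally of finite type, with Lie algebra $H^0(C,T_C)$. In particular it is \'etale if $H^0(C,T_C)=0$.
\end{enumerate}

\section{Finite morphisms with prescribed ramification}\label{sec:covers}

In this section we construct the covers used in both steps of the proof. Fix an odd prime $\ell$, and let $K_0$ be the prime field of $K$. Choose a monic irreducible polynomial $r\neq T$ of degree $\ell-2$ in $K_0[T]$, and put
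\[
    q(T)=T^2r(T).
\]
For $\ell=3$ we take $q=T^3-T^2$. Since $K_0$ is perfect, $q$ has a double root at $0$ and $\ell-2$ simple roots. In particular $q'\neq0$, so the set
\[
    \Sigma=\{q(a): a\in k,\ q'(a)=0\}
\]
is finite. It contains $0$. The following computation is of a classical kind (compare \cite[\S4.4]{Serre}).

\begin{lemma}\label{lem:monodromy}
Let $V$ be a smooth curve over $k$, and let $f\in k(V)$ have a simple zero and a simple pole. Then $q(T)-f$ is separable over $k(V)$ with Galois group $S_\ell$. The extension generated by one root is totally ramified over every simple pole of $f$.
\end{lemma}

\begin{proof}
The roots of $q'$ are constants and $f$ is not constant, so $q-f$ is separable. Let $y$ be a root, and let $v$ extend the order function at a simple pole of $f$. The equation $q(y)=f$ gives $v(y)=-1/\ell$. This proves total ramification and shows that $q-f$ is irreducible. Hence the Galois group contains an element of order $\ell$, that is, an $\ell$-cycle.

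The completion of $k(V)$ at a simple zero of $f$ is $k((f))$. By Hensel's lemma, $q-f$ factors over $k[[f]]$ into $\ell-2$ linear factors and a quadratic factor congruent to $T^2$. Comparing constant terms shows that the quadratic factor is Eisenstein. So the Galois group also contains a transposition. As $\ell$ is prime, an $\ell$-cycle and a transposition generate $S_\ell$.
\end{proof}

Let $\pi:D\to Y$ be a finite separable morphism of regular curves over $K$. We regard functions on $Y$ also as functions on $D$ and $\wt D$.

\begin{definition}
A closed point $P\in Y$ is \emph{good} if its residue field is separable over $K$ and $\pi$ is \'etale over $P$.
\end{definition}

There are infinitely many good points, because closed points with separable residue field are dense in the smooth locus of $Y$ \cite[Tag 056U]{Stacks}. If $K$ is perfect, all but finitely many closed points are good. A uniformizer at a good point $P$ defines a morphism $D\to\PP^1$ which is \'etale at the points above $P$. Consequently
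\begin{equation}\label{eq:ord}
    \ord_Q(u)=\ord_P(u)\quad\text{for all $u\in K(Y)^\times$ and all $Q\in\wt D$ above $P$.}
\end{equation}

\begin{proposition}\label{prop:covers}
Let $S$ and $S'$ be disjoint finite sets of closed points of $Y$, where $S$ is nonempty and consists of good points. There is a function $f\in K(Y)$ with the following properties.
\begin{enumerate}
\item The poles of $f$ are simple and good. They include $S$ and avoid $S'$.
\item The polynomial $q(T)-f$ is separable with Galois group $S_\ell$ over $k(D)$.
\item Let $D_1$ and $D_2$ be the normalizations of $D$ in the extensions of $K(D)$ generated by one root and by all roots of $q(T)-f$. These are regular curves, of degrees $\ell$ and $\ell!$ over $D$. If $D$ is smooth, so are $D_1$ and $D_2$.
\item The cover $\wt D_1\to\wt D$ is totally ramified over every pole of $f$, and $g_{D_1}\geq|S|-2$.
\end{enumerate}
\end{proposition}

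\begin{proof}
Regard $S$ as a reduced divisor and pick a good point $P_0\notin S$. Let $E$ be a sum of distinct good points outside $S\cup S'\cup\{P_0\}$, of degree so large that $H^1(Y,\OO(E-2P_0))=0$. Then $H^0(Y,\OO(S+E))$ surjects onto the sections of $\OO(S+E)$ over the finite subscheme $S+2P_0$. It therefore contains a function $f$ with a pole at each point of $S$ and a simple zero at $P_0$. This function satisfies (1).

The morphism $f:D\to\PP^1$ is \'etale over $\infty$, so it fails to be \'etale over only finitely many points. If $K$ is infinite, we add a constant to $f$ so that these points avoid $\Sigma$. This preserves (1), and gives:
\begin{equation}\label{eq:etale}
    \text{if $K$ is infinite, then $f:D\to\PP^1$ is \'etale over $\Sigma\cup\{\infty\}$.}
\end{equation}

All poles of $f$ on $\wt D$ are simple, by \eqref{eq:ord}. There is also a simple zero on $\wt D$: above $P_0$ if $K$ is finite, and by \eqref{eq:etale} and $0\in\Sigma$ if $K$ is infinite. Lemma \ref{lem:monodromy} now gives (2) and the total ramification in (4). By (2), the two extensions of $K(D)$ have degrees $\ell$ and $\ell!$ and remain fields after tensoring with $k$. So $D_1$ and $D_2$ are regular curves. Riemann--Hurwitz gives $2g_{D_1}-2\geq-2\ell+(\ell-1)|S|$, that is, $2g_{D_1}\geq(\ell-1)(|S|-2)$. This proves (4).

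Finally, suppose that $D$ is smooth. If $K$ is finite, the regular curves $D_i$ are smooth, so assume that $K$ is infinite. Let $W_1$ and $W_2$ be the normalizations of $\PP^1_{K_0}$ in the extensions of $K_0(t)$ generated by one root and by all roots of $q(T)-t$. They are smooth over the perfect field $K_0$, and are \'etale over $\PP^1$ away from $\Sigma\cup\{\infty\}$. By \eqref{eq:etale}, at each point of $D\times_{\PP^1}(W_i)_K$ one of the two projections is \'etale, so this fiber product is smooth. It is finite and flat over $D$, and by (2) its generic fiber is the spectrum of $K(D_i)$. Hence it equals $D_i$.
\end{proof}

\section{Group actions on curves}\label{sec:actions}

From now on $G$ is a finite \'etale group scheme over $K$, and $\Gamma=G(K^s)=G(k)$. We begin by finding a cover of a given curve on which $G$ acts.

\begin{proposition}\label{prop:action}
Let $X$ be a regular curve over $K$ and let $\ell\geq|\Gamma|$ be an odd prime. There are a regular curve $D$ with $g_D\geq2$, a faithful action of $G$ on $D$, and a $G$-invariant finite separable morphism $D\to X$ of degree $\ell!$. If $X$ is smooth, then so is $D$.
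\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:covers} to the identity of $X$, with $|S|=4$ and $S'=\emptyset$. We obtain a Galois cover $X_2\to X$ with group $S_\ell$, where $X_2$ is a regular curve with $g_{X_2}\geq g_{X_1}\geq2$, smooth if $X$ is.

View $S_\ell$ as the permutation group of an $\ell$-element set containing $\Gamma$. Both $\Gamma$ and $\Gal(K^s/K)$ act on the subset $\Gamma$, the first by left translation and the second in the natural way. Let them fix the remaining elements. This gives an embedding $\Gamma\subset S_\ell$ and a continuous homomorphism $\rho:\Gal(K^s/K)\to S_\ell$ with
\[
    \rho(\sigma)\,\gamma\,\rho(\sigma)^{-1}=\sigma(\gamma)\qquad(\gamma\in\Gamma).
\]
Let $D\to X$ be the twist of $X_2\to X$ by $\rho$. Thus $D_{K^s}=(X_2)_{K^s}$ over $X_{K^s}$, and for the $K$-structure given by $D$ the Galois group acts on $S_\ell=\Aut(D_{K^s}/X_{K^s})$ by conjugation through $\rho$. The displayed formula says that $\Gamma\subset S_\ell$ is Galois equivariant, so it descends to a faithful action of $G$ on $D$ over $X$. The remaining properties can be checked over $K^s$, where $D$ and $X_2$ agree.
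\end{proof}

Now let $D$ be any regular curve with a faithful $G$-action, and let $\pi:D\to Y=D/G$ be the quotient. Then $Y$ is a regular curve, and $k(D)/k(Y)$ is Galois with group $\Gamma$. For $Q\in\wt D$ let $[Q]$ denote the closed point of $Y$ below $Q$. A function in $K(Y)$ which has a pole at $Q$ has one at every point above $[Q]$. The next lemma shows that such functions still have enough freedom to detect each automorphism outside $\Gamma$.

\begin{lemma}\label{lem:moving}
If $\beta\in\Aut(\wt D)$ is not in $\Gamma$, then there are infinitely many $Q\in\wt D$ such that $[Q]$ is good and $[\beta Q]\neq[Q]$.
\end{lemma}

\begin{proof}
By Galois theory there is a function $v\in K(Y)$ with $v\circ\beta\neq v$.

Suppose that $K$ is infinite, and choose $x\in K(Y)$ with $dx\neq0$. One of the functions $x$, $v$, $x+v$, say $u$, satisfies both $du\neq0$ and $u\circ\beta\neq u$. For all but finitely many $c\in K$, the fiber of $u:Y\to\PP^1$ over $c$ consists of good points, and every $Q\in\wt D$ with $u(Q)=c$ has $u(\beta Q)\neq c$. Since $c\in K$, each such $Q$ has $[\beta Q]\neq[Q]$.

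Suppose that $K$ is finite. Fix $Q_0\in\wt D$, and let $Z$ be any finite set of closed points of $Y$ which contains $[Q_0]$, $[\beta Q_0]$, and all points that are not good. It suffices to find $Q$ with $[Q]\notin Z$ and $[\beta Q]\neq[Q]$. Write $v$ as a quotient of two functions vanishing on $Z$. One of them is not fixed by $\beta$. Adding $1$ to it, we obtain $u\in K(Y)$ with $u=1$ on $Z$ and $u\circ\beta\neq u$. The ratio $(u\circ\beta)/u$ takes the value $1$ at $Q_0$, so it is not constant. Thus $\beta$ does not preserve the divisor of $u$ on $\wt D$. Every $Q$ in the support of this divisor has $[Q]\notin Z$. If all of them had $[\beta Q]=[Q]$, then by \eqref{eq:ord} the map $\beta$ would permute the support and preserve multiplicities, a contradiction.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

It remains to remove the extra automorphisms of the curve in Proposition \ref{prop:action}.

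\begin{theorem}\label{thm:triple}
Let $D$ be a regular curve over $K$ with $g_D\geq2$ and a faithful $G$-action. For every integer $N$ there are a regular curve $C$ with $g_C\geq N$, an action of $G$ on $C$, and a $G$-equivariant finite separable morphism $\varphi:C\to D$ of degree $3$, such that $G\to\sAut_K(C)$ is an isomorphism. If $D$ is smooth, then so is $C$.
\end{theorem}

\begin{proof}
Let $Y=D/G$. By (B), the set $\Aut(\wt D)\setminus\Gamma$ is finite. Using Lemma \ref{lem:moving}, choose successively for each $\beta$ in this set a point $Q_\beta\in\wt D$, so that each $[Q_\beta]$ is good and all the points $[Q_\beta]$ and $[\beta Q_\beta]$ are distinct. This is possible because the earlier choices exclude only finitely many points at each stage. Let $S'$ be the set of the points $[\beta Q_\beta]$. Let $S$ be a finite set of good points which contains every $[Q_\beta]$, is disjoint from $S'$, and satisfies
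\[
    |S|>\max\{N+2,\ 6g_D+6,\ 3\deg T_D\}.
\]
Apply Proposition \ref{prop:covers} with $\ell=3$, and put $C=D_1$. Thus $C$ is the normalization of the fiber product of $f:D\to\PP^1$ and $q:\PP^1\to\PP^1$, and
\[
    K(C)=K(D)(y),\qquad y^3-y^2=f.
\]
It is a regular curve, smooth if $D$ is, and $g_C\geq|S|-2>\max\{N,6g_D+4\}$. Since $f$ is invariant, $G$ acts on the fiber product through its first factor. Since $G$ is \'etale, this action lifts to the normalization $C$. We make two claims.

\medskip
\noindent\emph{Claim 1: $\Aut(\wt C)=\Gamma$.}
Let $\alpha\in\Aut(\wt C)$. The subfields $k(D)$ and $\alpha^*k(D)$ of $k(C)$ both have index $3$ and genus $g_D$. If they were distinct they would generate $k(C)$, and (A) would give $g_C\leq6g_D+4$. So they are equal, and $\alpha$ induces an automorphism $\beta$ of $\wt D$.

The points of $\wt D$ with only one preimage in $\wt C$ are exactly the poles of $f$. Indeed, the cover is totally ramified over the poles. Over any other point $Q$, each root of $T^3-T^2-f(Q)$ is the value of $y$ at some preimage of $Q$. There are at least two distinct roots, since a triple root $a$ would satisfy both $3a=1$ and $3a^2=0$.

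It follows that $\beta$ permutes the poles of $f$. If $\beta$ were not in $\Gamma$, it would send the pole $Q_\beta$ to a point above $S'$, which is not a pole. Hence $\beta\in\Gamma$. After composing $\alpha$ with an element of $\Gamma$, we may assume that it fixes $k(D)$ pointwise. But the cubic extension $k(C)/k(D)$ is not Galois, by Proposition \ref{prop:covers}(2), so $\alpha$ is the identity.

\medskip
\noindent\emph{Claim 2: $H^0(C,T_C)=0$.}
(This is automatic if $C$ is smooth, since $g_C\geq2$.) Let $\delta:\Omega_{C/K}\to\OO_C$ be a vector field. Its composite $\delta'$ with $\varphi^*\Omega_{D/K}\to\Omega_{C/K}$ is a section of $\sHom(\varphi^*\Omega_{D/K},\OO_C)$, which equals $\varphi^*T_D$ because $\varphi$ is flat. Let $P\in C$ lie above $S$, and put $s=1/f$. Then $ds$ is a basis of $\Omega_{D/K}$ at $\varphi(P)$. The equation $y^3-y^2=f$ shows that $s\in\mathfrak m_P^3$, so $\delta(ds)\in\mathfrak m_P$ by the Leibniz rule. Thus $\delta'$ vanishes at $P$. It therefore has at least $|S|>3\deg T_D=\deg\varphi^*T_D$ zeros, and so $\delta'=0$. As $\varphi$ is generically \'etale, $\delta=0$.

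\medskip
By Claim 2 and (C), the group scheme $\sAut_K(C)$ is \'etale. Its group of $k$-points contains $\Gamma$ and embeds in $\Aut(\wt C)$, so by Claim 1 it equals $\Gamma$. A homomorphism of \'etale group schemes which is bijective on $k$-points is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $D\to X$ as in Proposition \ref{prop:action}, and then $C\to D$ as in Theorem \ref{thm:triple}. The curve $C$ has genus at least $N$, and is smooth if $X$ is. The composite $C\to X$ is separable of degree $3\cdot\ell!$ and is $G$-invariant. So the isomorphism $G\to\sAut_K(C)$ factors through $\sAut_K(C/X)$, and the three group schemes coincide.
\end{proof}

Theorem \ref{thm:schemes} is the case $X=\PP^1$. Theorem \ref{thm:groups} follows from it by taking $G$ constant and passing to $K$-points and $k$-points. Corollary \ref{cor:fields} follows from Theorem \ref{thm:main} with $G$ constant, $L=K(X)$ and $F=K(C)$.

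\end{document}
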